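# Short proofs for approximately stable matchings under general constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawase and Iwasaki showed that approximately stable matchings exist when hospitals have cardinality, additive or submodular utilities and matroid-intersection or knapsack constraints. Their proof imports four separate analyses of packing algorithms. We prove the whole theorem from two short lemmas, with no imported analysis. The proof also improves the submodular knapsack bound from $O(\rho/\varepsilon^2)$ to $O(\rho/\varepsilon)$, which is the optimal order. We then give short proofs of their complexity trichotomy and their lower bounds.

## 1. Setting and results

A *market* has finitely many doctors and hospitals. Each doctor strictly ranks her acceptable hospitals. Each hospital $h$ has a monotone utility $u_h$ on sets of doctors, with $u_h(\emptyset)=0$, and a nonempty downward-closed family of *feasible* sets. A *matching* $\mu$ assigns each doctor to at most one acceptable hospital, so that each hospital holds a feasible set $\mu(h)$.

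A doctor is *available* to $h$ if she is assigned to $h$ or prefers $h$ to her assignment. For $\alpha\ge1$, the matching is *$\alpha$-stable* if $u_h(O)\le\alpha\,u_h(\mu(h))$ for every $h$ and every feasible set $O$ of doctors available to $h$. *Stable* means 1-stable.

We consider two kinds of constraint.

- **$k$ matroids.** A set is feasible if it is independent in each of $M_1,\dots,M_k$.
- **$\rho$ knapsacks with slack $\varepsilon$.** There are weights $w(e,j)\in[0,1-\varepsilon]$, and $O$ is feasible if $\sum_{e\in O}w(e,j)\le1$ for $j=1,\dots,\rho$.

In statements about running time, utilities and matroid independence are computable in polynomial time.

An *online algorithm* receives elements one at a time and keeps a feasible set $S$, initially empty. When $e$ arrives, it replaces $S$ by a subset of $S+e$. It is *$\alpha$-competitive* if, at all times, $u(O)\le\alpha\,u(S)$ for every feasible set $O$ of elements seen so far.

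The central result of Kawase and Iwasaki [KI] is their Theorem 6 together with its Corollaries 1–6. We prove it in the following form.

**Main Theorem.**

(i) *If every hospital has an $\alpha$-competitive online algorithm, then deferred acceptance with these algorithms finds an $\alpha$-stable matching.*

(ii) *An $\alpha$-stable matching exists, and can be found in polynomial time, for the following values of $\alpha$.*

| | cardinality | additive | submodular |
|---|---|---|---|
| $k$ matroids | $k$ | $(\sqrt k+\sqrt{k-1})^2$ | $4k$ |
| $\rho$ knapsacks, slack $\varepsilon$ | $\rho$ | $\rho/\varepsilon$ | $(\sqrt\rho+\sqrt2)^2/\varepsilon$ |

*The entry $\rho$ also holds when $\varepsilon=0$.*

### Previous proofs

Part (i) already has a short proof in [KI], which we keep. The work is in part (ii). There [KI] prove the entries $\rho$ and $\rho/\varepsilon$ and import the other four.

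- The entry $k$ is the greedy bound of Jenkyns [J] and Korte and Hausmann [KH].
- The additive matroid entry is due to Ashwinkumar [A]. His proof uses two kinds of charge, $k$ evolving bipartite graphs, Hall's theorem and an induction over charge transfers.
- The entry $4k$ is due to Chakrabarti and Kale [CK], who build on [A]. Chekuri, Gupta and Quanrud [CGQ] give a self-contained analysis, valid also for matchoids, through a sequence of lemmas on element values that change over time.
- The last entry is $O(\rho/\varepsilon^2)$ in [KI] and is due to Chan, Jiang, Tang and Wu [CJTW]. They run a continuous fractional process and round it after each arrival. Their bound also holds with column sparsity in place of $\rho$, a refinement that [KI] do not use and we do not claim.

These are the simplest proofs I know of.

### What is new

1. **Matroids.** We keep the exchange rule of [A] and replace the charging scheme by one observation: the elements that $M_i$ did not evict span, in $M_i$ and at every value threshold, all elements ever admitted. This gives all three entries with their exact constants. Integrating over thresholds is a standard matroid technique, used for a different streaming algorithm by Garg, Jordan and Svensson [GJS].
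2. **Knapsacks.** A one-line admission test, placed before a density-greedy rule like that of [KI], replaces the fractional process and the rounding. It also saves a factor $1/\varepsilon$, matching the $\rho/(2\varepsilon)$ lower bound of [KI] up to a constant. Similar tests are used for cardinality constraints in [BFS, K].
3. **The companion results.** Section 3 derives every hard case of the trichotomy in [KI] from one construction, and repairs a gap in their $\Sigma_2^P$ reductions. Section 4 shortens the proofs of their lower bounds.

The proof of the Main Theorem is Section 2 alone. It uses only the elementary properties of matroid circuits and span.

## 2. Proof of the Main Theorem

### 2.1 Deferred acceptance

While some unmatched doctor has an acceptable hospital to which she has not proposed, she proposes to the best such hospital. That hospital feeds her to its online algorithm and holds exactly the set that the algorithm keeps.

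No proposal is repeated, so the process ends with a matching. At that point every doctor available to $h$ has proposed to $h$. The competitive guarantee therefore gives $\alpha$-stability. This proves (i).

For (ii), it remains to give online algorithms with the stated ratios.

### 2.2 Values

Let $u$ be monotone and submodular. Both algorithms below maintain a growing set $A$ of *admitted* elements and keep a subset $S\subseteq A$. On arrival, $e$ receives the permanent value
$$v(e)=u(A+e)-u(A)\ge0 .$$
Write $v(T)=\sum_{e\in T}v(e)$. If $u$ is additive, then $v=u$. In general, at any time and for any set $O$ of elements seen so far,
$$v(S)\le u(S),\qquad u(O)\le u(A\cup O)\le v(A)+v(O\setminus A).\tag{1}$$
Indeed, $u(A)=v(A)$ by telescoping. By submodularity, the marginal utility of $e\in S$ over the earlier members of $S$ is at least $v(e)$. Likewise, the marginal utility of $e\in O\setminus A$ over the present $A$ is at most $v(e)$.

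In the analyses we fix a time and a feasible set $O$ of elements seen by then.

### 2.3 Matroids

Ignore elements that are infeasible on their own. Fix $r\ge1$.

> When $e$ arrives, consider each $i$. If $S+e$ is independent in $M_i$, put $p_i(e)=0$. Otherwise let $C_i$ be its unique circuit, let $x_i$ be an element of least value in $C_i-e$, and put $p_i(e)=v(x_i)$.
>
> If $v(e)>r\sum_i p_i(e)$, admit $e$, add it to $S$, and remove all the $x_i$ from $S$. We say that $M_i$ *evicts* $x_i$.

Each circuit is broken, so $S$ stays feasible.

**Lemma 1.** *We have $(r-1)\,v(A)\le r\,v(S)$ and $v(O)\le r\bigl((k-1)\,v(A)+v(S)\bigr)$.*

*Proof.* Let $X_i$ be the set of elements evicted by $M_i$, and let $P=\sum_i v(X_i)=\sum_{e\in A}\sum_i p_i(e)$. Since the $X_i$ cover $A\setminus S$, and by the admission rule,
$$v(A)-v(S)\le P\le v(A)/r.\tag{2}$$
This gives the first inequality.

Put $\pi_i(e)=v(e)$ for $e\in A$, and $\pi_i(e)=p_i(e)$ otherwise. Then $v(e)\le r\sum_i\pi_i(e)$ for every $e$. For $t>0$, we claim that
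$$B_t=\{a\in A\setminus X_i: v(a)\ge t\}\quad\text{spans, in }M_i,\text{ every }e\text{ with }\pi_i(e)\ge t .$$

An element $x\in X_i$ is spanned by the rest of the circuit from which $M_i$ evicted it. Those other elements are admitted and have value at least $v(x)$; for the arriving element this holds because $r\ge1$. Moreover, $M_i$ evicts them later or never. By backward induction on the time of eviction, $B_t$ spans every admitted element of value at least $t$. A rejected $e$ with $p_i(e)\ge t$ is spanned by such elements, namely by its $C_i-e$. This proves the claim.

Since $O$ is independent in $M_i$, at most $|B_t|$ of its elements have $\pi_i\ge t$. Integrating over $t>0$ gives $\sum_{e\in O}\pi_i(e)\le v(A)-v(X_i)$. Summing over $i$ and using (2),
$$v(O)\le r\bigl(k\,v(A)-P\bigr)\le r\bigl((k-1)\,v(A)+v(S)\bigr).\qquad\blacksquare$$

The three entries follow by choosing $r$.

- **Cardinality.** Take $r=1$. Nothing is evicted, so $A=S$ and $|O|\le k|S|$.
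- **Additive.** If $k=1$, then $r=1$ gives ratio 1. Otherwise take $r=1+x$ with $x=\sqrt{(k-1)/k}$. The ratio is at most
$$r\Bigl(\frac{(k-1)r}{r-1}+1\Bigr)=2k-1+kx+\frac{k-1}{x}=(\sqrt k+\sqrt{k-1})^2.$$
- **Submodular.** Take $r=2$. Then $v(A)\le2v(S)$ and $v(O)\le(4k-2)v(S)$. By (1), $u(O)\le4k\,u(S)$.

### 2.4 Knapsacks

Define the *size* $s(e)=\max_j w(e,j)$, and add sizes over sets. Every set of size at most 1 is feasible. Conversely, grouping elements by a coordinate that attains the maximum splits $O$ into $\rho$ sets of size at most 1. In particular, $s(O)\le\rho$. Fix $c\ge0$.

> When $e$ arrives, admit it if $v(e)\ge c\,s(e)\,v(A)$.
>
> Order $A$ by decreasing density $v/s$, with size zero first and ties broken by arrival. Keep as $S$ the longest prefix of size at most 1.

The total size ahead of an element only grows. So a dropped element never returns, and this is an online algorithm.

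**Lemma 2.** *If $\varepsilon>0$, $T\subseteq A$ and $b\ge\max(1,s(T))$, then $v(T)\le b\,v(S)/\varepsilon$.*

*Proof.* This is clear if $S=A$. Otherwise let $\lambda$ be the density of the first element outside $S$. That element does not fit, so $s(S)>\varepsilon$. The function $v-\lambda s$ is nonnegative on the elements of $S$ and nonpositive on those of $A\setminus S$. Hence $v(T)-\lambda s(T)\le v(S)-\lambda s(S)$ and $\lambda\le v(S)/s(S)$. Therefore
$$v(T)\le v(S)+\lambda\bigl(b-s(S)\bigr)\le b\,v(S)/s(S)\le b\,v(S)/\varepsilon.\qquad\blacksquare$$

- **Cardinality.** Take $c=0$, so that everything is admitted. The smallest elements come first, so no subset of $A$ of size at most 1 has more members than $S$. Thus $|O|\le\rho|S|$.
- **Additive.** Take $c=0$ and apply Lemma 2 with $T=O$ and $b=\rho$.
- **Submodular.** Take $c=1/\sqrt{2\rho}$. Each rejected $e$ has $v(e)\le c\,s(e)\,v(A)$, so (1) gives
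$$u(O)\le(1+c\rho)\,v(A).$$
We claim that $v(A)\le(2+1/c)\,v(S)/\varepsilon$. This is clear if $S=A$. Otherwise let $T$ be the shortest final segment of $A$, in order of arrival, with $s(T)\ge1$. Then $s(T)\le2$. The admission rule and Lemma 2 give
$$c\,s(T)\,v(A\setminus T)\le v(T)\le s(T)\,v(S)/\varepsilon .$$
So $v(A\setminus T)\le v(S)/(c\varepsilon)$ and $v(T)\le2v(S)/\varepsilon$, which proves the claim. The ratio is therefore at most
$$(1+c\rho)(2+1/c)/\varepsilon=(\sqrt\rho+\sqrt2)^2/\varepsilon.$$

Both algorithms run in polynomial time, since the square roots occur only in comparisons that can be decided by squaring. This completes the proof of the Main Theorem. ∎

## 3. The complexity trichotomy

The next theorem is Table 1(b) of [KI] and includes their Theorems 2–5. The case of additive utilities and one knapsack is due to Hamada et al. [H].

**Theorem B.** *Consider cardinality, additive or submodular utilities, and constraints given by a capacity, $k$ matroids or $\rho$ knapsacks.*

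1. *A stable matching always exists, and can be found in polynomial time, for cardinality or additive utilities with a capacity or one matroid, and for cardinality utilities with one knapsack.*
2. *Deciding existence is NP-complete for cardinality or additive utilities with two matroids.*
3. *In all other cases it is $\Sigma_2^P$-complete. For knapsacks this holds for every fixed slack $\varepsilon\in[0,1/2)$.*

Part 1 consists of the entries equal to 1 in the Main Theorem. Membership in $\Sigma_2^P$ is immediate from the definition of stability. Membership in NP in part 2 follows because weighted matroid intersection is solvable in polynomial time [E].

For hardness we use two classical problems.

- **Multiple-choice matching** is NP-complete ([IRT]; [GJ, GT55]). Given a balanced bipartite graph and disjoint pairs of edges, is there a perfect matching that uses at most one edge from each pair?
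- **$\exists\forall$3DM** is $\Sigma_2^P$-complete [M]. Given disjoint sets $S^\exists,S^\forall\subseteq V_1\times V_2\times V_3$ with $|V_1|=|V_2|=|V_3|$, is there a set $T\subseteq S^\exists$ that cannot be extended to a perfect matching by triples from $S^\forall$?

*Remark.* The $\Sigma_2^P$ reductions in the arXiv version of [KI] overlook blocking coalitions that omit members of $T$. For example, $S^\forall=\{(1,1,1),(2,2,2)\}$ and $S^\exists=\{(1,1,2)\}$ form a yes-instance. Yet the markets built from it in their Theorems 2 and 3 have no stable matching, because the perfect matching $S^\forall$ is always available to the central hospital. The pairs used below avoid this problem.

Fix a rational $\theta\in(1/2,1-\varepsilon]$. A capacity $m\ge1$ is a matroid. It is also a knapsack, with weights $1/m$ if $m\ge2$ and $\theta$ if $m=1$. So it suffices to treat the five cases (a)–(e) in Section 3.3. We specify each hospital's data only on the doctors who list it.

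### 3.1 Alarms

An *alarm* is a market that has no stable matching, but has one when a distinguished doctor $z$ is deleted. The grid and coverage alarms below are the examples of [KI].

**Grid alarm.** Utilities are cardinality. Doctors 1 and 2 list $f,g$, and doctors 3 and 4 list $g,f$. The maximal feasible sets are $\{1,3\},\{2,4\}$ for $f$ and $\{1,4\},\{2,3\}$ for $g$.

Each family consists of the matchings of a 4-cycle, so it is given by two matroids. It is also given by two knapsacks: use weights $(\theta,0),(0,\theta)$ for one pair and $(\frac12,\frac12)$ for both members of the other.

Hospital $g$ holds at most one of 3 and 4, so $f$ always has a feasible pair available. Symmetrically, so does $g$. But every pair of $f$ meets every pair of $g$. Hence no matching is $\alpha$-stable for $\alpha<2$. After deleting $z=1$, it is stable to give $\{2,4\}$ to $f$ and $\{3\}$ to $g$.

**Knapsack and coverage alarms.** Doctor $a$ lists $f,g$, doctor $b$ lists $g,f$, and the other doctors list only $f$. Hospital $g$ is additive, has capacity 1, and values $a$ at 2 and $b$ at 1. There are two versions of $f$.

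- *Knapsack.* Doctors $a,b,z$ have weights $\frac12,\frac12,\theta$ and additive values $2,2,3$.
- *Coverage.* The capacity is 2. Doctors $a,b,z,z'$ cover $\{1,2\},\{3,4,5\},\{1,3\},\{2,4\}$. Points 3 and 4 weigh $t>0$ and the others weigh 1. The utility is the weight covered. For the reductions, take $t=1$.

Let $\beta_1,\beta_2,\beta_3$ be the best utility of $f$ overall, without $a$, and with $a$ but without $b$. These are $(4,3,2)$ in the first version and $(3+2t,\,2+2t,\,2+t)$ in the second. In both, $\beta_2$ is attained by doctors who list only $f$.

Consider an $\alpha$-stable matching with $\alpha<2$. If $f$ holds $a$, then $g$ must hold $b$, so $f$ has at most $\beta_3$ and could get $\beta_2$. Otherwise $g$ must hold $a$, so $f$ has at most $\beta_2$ and could get $\beta_1$. Thus
$$\alpha\ge\min(\beta_1/\beta_2,\ \beta_2/\beta_3)>1.\tag{3}$$
Without $z$, every doctor can have her first choice, which is stable.

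### 3.2 One construction

Let $E$ be a set with some disjoint pairs marked. A *selection* is obtained from $E$ by deleting exactly one element of each pair. Let $h$ be a hospital with a utility and feasible sets on $E+z$.

Build a market as follows. Take an alarm and put $h$ at the top of the list of its doctor $z$. For each pair, add a hospital with capacity 1 and cardinality utility. The two members of the pair list that hospital and then $h$. All other members of $E$ list only $h$.

**Lemma 3.** *This market has a stable matching if and only if, for some selection $F$, some optimal feasible subset of $F+z$ contains $z$.*

*Proof.* In a stable matching, each pair's hospital holds exactly one doctor. So the doctors available to $h$ form $F+z$ for a selection $F$, and $h$ holds an optimal subset. This subset contains $z$, since otherwise the matching would restrict to a stable matching of the alarm.

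Conversely, give the optimal set to $h$, give each deleted doctor to her pair's hospital, and match the alarm without $z$ stably. Every hospital then holds an optimal available set. ∎

### 3.3 The five cases

**(a) Cardinality, two matroids.** Take an instance of multiple-choice matching with sides $L,R$ of size $n$. Add a vertex $l_0$ joined to all of $R$, a vertex $r_0$ joined to all of $L$, and the edge $z=l_0r_0$. The doctors are the edges, and the feasible sets of $h$ are the matchings.

Let $m$ be the maximum size of a matching among the original edges of a selection. The largest matching through $z$ has $m+1$ edges. It is optimal if $m=n$. If $m<n$, joining $l_0$ and $r_0$ to uncovered vertices gives $m+2$ edges. Lemma 3 with the grid alarm proves NP-hardness.

**Putting $\exists\forall$3DM in paired form.** Replace each $(a,b,c)\in S^\exists$ by five triples on six new primed points:
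$$\text{on: }(a,b',c'),\ (a',b,c''),\ (a'',b'',c);\qquad\text{off: }(a',b'',c'),\ (a'',b',c'').$$
Each on-triple meets each off-triple. A perfect matching therefore uses either all three on-triples, which cover $a,b,c$, or both off-triples, which do not. Mark one on-triple and one off-triple as a pair. Deleting either member forces the other mode, so selections correspond to subsets $T\subseteq S^\exists$.

It is thus $\Sigma_2^P$-hard to decide, for a set $E$ of triples with marked pairs, whether some selection contains no perfect matching. Let each side have $n$ points. By adding disjoint triples on new points, assume $n\ge3$.

In each of (b)–(e) we show:

> *$z$ lies in an optimal feasible subset of $F+z$ if and only if $F$ contains no perfect matching.*

Lemma 3, with the alarm of the relevant class, then finishes the proof. Where an extra doctor $y$ appears, she is an unpaired member of $E$. The encodings (b), (c) and (e) adapt devices from [KI].

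**(b) Submodular, capacity.** The capacity is $n$. The utility counts covered points, and $z$ covers two private points. A perfect matching has utility $3n$, while feasible sets containing $z$ have at most $3n-1$.

If there is no perfect matching, an optimal set without $z$ has either a free place or two overlapping triples. Then $z$ can be added, or can replace one of these triples, without loss.

**(c) Cardinality, three matroids.** For $i=1,2,3$, let $M_i$ allow at most one triple through each point of the $i$th side. In addition, $M_1$ allows at most one of $y,z$, and $M_2$ allows at most $n$ doctors other than $y$. These are laminar matroids.

If the largest matching in $F$ has $m$ triples, the optimum is $m+1$. It is attained by a set containing $z$ exactly when $m<n$.

For (d) and (e) we use the usual digit encoding. Assign distinct powers of $|E|+1$ to the points. Let $\sigma(e)$ be the sum over the points of the triple $e$, and $Q$ the sum over all points. No carries occur, so a set of triples has $\sigma$-sum $Q$ exactly when it is a perfect matching. Weights are to be divided by the stated budget, after which each is at most $1/2$.

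**(d) Additive, one knapsack.** The budget is $4Q$. A triple has weight and value $2\sigma(e)$, and $z$ has weight and value $2Q-1$. Doctor $y$ has weight $2Q$ and value $4Q$.

The set $\{y,z\}$ is maximal and has value $6Q-1>4Q$, so every optimum contains $y$. A better set must consist of $y$ and triples of total weight exactly $2Q$, that is, a perfect matching.

**(e) Cardinality, two knapsacks.** Both budgets are $n$. Put $\delta(e)=(n\sigma(e)-Q)/(2n^2Q)$, so that $|\delta(e)|\le1/(2n)$. A triple has weights $(1+\delta(e),\,1-\delta(e))$, and $z$ has weights $(\frac32,\frac32)$.

Any $n-1$ doctors are feasible, since each load is at most $(n-1)+\frac12+\frac12$. Adding the two constraints shows that a larger set is feasible exactly when it consists of $n$ triples with $\sum\delta(e)=0$. Such sets are precisely the perfect matchings.

This proves Theorem B. ∎

## 4. Lower bounds

The grid alarm rules out $\alpha<2$ for cardinality utilities with two matroids, or with two knapsacks of slack $\varepsilon<1/2$. Taking $t=(\sqrt{17}-1)/4$ in (3) rules out $\alpha<(1+\sqrt{17})/4\approx1.2808$ for submodular utilities with capacities.

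The remaining lower bounds proved in [KI] are their Theorems 8–10. We keep their auxiliary hospitals, shorten the verification and simplify the knapsack instance.

Split the doctors of a hospital $h$ into ordered groups, each with a quota between 1 and its size. Suppose $S$ respects the quotas. Define $\operatorname{cl}(S)$ to contain the whole of each group in which $S$ is below quota, and, from each other group, the initial segment ending at its last member of $S$.

**Lemma 4** ([KI, Theorem 8]). *Suppose that, for every feasible $S$ respecting the quotas, $\operatorname{cl}(S)$ contains a feasible set of utility greater than $\alpha\,u_h(S)$. Then adding additive hospitals of capacity 1 yields a market with no $\alpha$-stable matching.*

*Proof.* For each group $d_1,\dots,d_m$ with quota $q$, add hospitals $g_{q+1},\dots,g_m$, each valuing $d_i$ at $(\alpha+1)^{-i}$. Doctor $d_i$ lists $g_i$ if it exists, then $h$, then the $g_j$ with $j>i$ in increasing order.

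In an $\alpha$-stable matching, each $g_j$ holds its available doctor of least index. It has one, because $d_j$ lists it first. So $S=\mu(h)$ respects the quotas.

If $d_j$ is unavailable to $h$, she is at $g_j$. Then $d_1,\dots,d_{j-1}$ are unavailable to $g_j$, so they are all held by $h,g_{q+1},\dots,g_{j-1}$. Thus $h$ holds $q$ of them, and $d_j\notin\operatorname{cl}(S)$. Hence all of $\operatorname{cl}(S)$ is available to $h$, contradicting $\alpha$-stability. ∎

**Theorem C.** *With additive utilities, an $\alpha$-stable matching can fail to exist in each of these cases:*

- *$k$ matroids and $1\le\alpha<k$;*
- *$\rho$ knapsacks with slack $0<\varepsilon<1/2$ and $1\le\alpha<\rho(\lceil1/\varepsilon\rceil-1)$, which includes $\alpha=\rho/(2\varepsilon)$.*

*Proof.* We apply Lemma 4 with two groups of quota 1. Doctors from different groups will be incompatible, so only sets with $|S|\le1$ need checking.

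For matroids, take two groups of $k$ doctors, with cardinality utility. A set is feasible if it lies within one group. Splitting $K_{k,k}$ into $k$ perfect matchings expresses this by $k$ partition matroids. The set $\operatorname{cl}(S)$ always contains a whole group, which has utility $k$.

For knapsacks, put $\ell=\lceil1/\varepsilon\rceil-1$ and $N=\rho\ell$, so that $\varepsilon<1/\ell\le1-\varepsilon$. Choose $\gamma>1$ with $\sum_{j=0}^{N-1}\gamma^{-j}>\alpha$, and then $m$ with $\gamma^m>\alpha^2\gamma^N$. The groups are $\{z\}$ and $d_1,\dots,d_m$.

Doctor $z$ has value $\alpha\gamma^N$ and weight $1-\varepsilon$ in every coordinate. Doctor $d_i$ has value $\gamma^i$, weight $1/\ell$ in coordinate $i \bmod \rho$, and weight 0 elsewhere. Any $N$ consecutive $d_i$ are feasible. The required subset of $\operatorname{cl}(S)$ is:

- $\{d_m\}$ if $S\subseteq\{z\}$;
- $\{z\}$ if $S=\{d_i\}$ with $i<N$;
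- $\{d_{i-N+1},\dots,d_i\}$ if $S=\{d_i\}$ with $i\ge N$. ∎

Since $(\sqrt\rho+\sqrt2)^2<6\rho$, the Main Theorem and Theorem C show that the best stability factor for submodular utilities under $\rho$ knapsacks with slack $0<\varepsilon<1/2$ is $\Theta(\rho/\varepsilon)$.
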